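\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Lg}{\widetilde{\mathfrak{g}}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title{Integrable Exponential Potentials in Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
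We classify the natural Hamiltonians with a finite sum of exponentials as potential which have a complete set of rational integrals. The kinetic energy is any nondegenerate quadratic form, and the exponents and coupling constants may be complex. This solves in every signature the problem treated by Kozlov and Treshchev for positive definite forms. An integrable system is an orthogonal sum of systems with one degree of freedom, a system whose exponents span a totally isotropic subspace, and finite or affine Toda chains in which halves of certain long roots may be added. All of these chains come from a single Lax matrix in a twisted loop algebra. We also prove a dichotomy: a system whose set of exponents is connected either is integrable, or has no rational integral beyond the energy and the linear momenta. The second alternative holds for the Toda chain of every indecomposable symmetrisable Kac--Moody algebra of indefinite type, such as $E_{10}$.

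\medskip\noindent
\emph{Key words:} generalised Toda chains; Birkhoff integrability; indefinite metrics; Kac--Moody algebras

\noindent
\emph{2020 Mathematics Subject Classification:} 37J35; 37J30; 17B80; 70H06
\end{abstract}

\section{Introduction}

The integrability of the Toda chain \cite{To} depends on a precise arrangement of the exponents in its potential. Bogoyavlensky \cite{Bo} recognised this arrangement as a system of simple roots, and integrable chains are now known for all finite and affine Dynkin diagrams \cite{Ko,RS}. It is natural to ask whether any other arrangement is possible. To be precise, let $V$ be an $n$-dimensional vector space with a nondegenerate symmetric bilinear form $(\cdot,\cdot)$, and consider
\begin{equation}\label{H}
 H=\frac12(p,p)+\sum_{\alpha\in\Delta}v_\alpha\,\e^{(\alpha,q)},\qquad q,p\in V,\qquad v_\alpha\neq0 .
\end{equation}
The finite set $\Delta\subset V\setminus\{0\}$ is called the \emph{spectrum}, and we call its elements \emph{exponents}. The system is \emph{Birkhoff integrable} if it has $n$ independent integrals which are polynomial in $p$, with finite sums of exponentials as coefficients.

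For a real positive definite form, this question has a long history. Adler and van Moerbeke \cite{AvM} characterised the affine Toda chains, among systems with $n+1$ exponents, by algebraic complete integrability. Non-integrability results for particular chains were obtained from Ziglin's theory in \cite{YRGH}. Kozlov and Treshchev treated arbitrary spectra, first for trigonometric potentials \cite{KT1} and then for real exponents \cite{KT2}. They showed that Birkhoff integrability forces
\begin{equation}\label{KT}
 \frac{2(\alpha,\beta)}{(\alpha,\alpha)}\in\ZZ_{\le0}
\end{equation}
whenever $\alpha$ is the longest exponent in its direction and $\beta$ is not proportional to $\alpha$, and they derived a list of admissible diagrams. This list contains chains with proportional exponents, such as Sklyanin's chain with boundary terms \cite{Sk} and the chain integrated in \cite{DP}.

Indefinite forms are just as natural. Homogeneous cosmologies lead to Hamiltonians \eqref{H} with a Lorentzian kinetic term, and in several theories of gravity the dominant exponents are the simple roots of a hyperbolic Kac--Moody algebra \cite{DHN}. Such systems have been studied through Kovalevskaya exponents \cite{ET}, and the corresponding field theories through the Painlev\'e test \cite{GIM}. To our knowledge, however, no classification is available in indefinite signature. Three difficulties arise. Exponents can be null, so that \eqref{KT} loses its meaning. They can span degenerate subspaces. Finally, \eqref{KT} holds for the simple roots of every symmetrisable Kac--Moody algebra, so it no longer singles out the finite and affine diagrams.

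In this paper, we solve the problem over the complex numbers, and hence in all signatures and for real, imaginary or mixed exponents at once. We allow integrals which are rational in the momenta and the exponentials, and we do not assume them to commute. The answer, given in Theorem~\ref{th:main}, depends only on the spectrum. The system is integrable exactly when it is an orthogonal sum of three kinds of pieces: systems with one degree of freedom, a system whose exponents are null and mutually orthogonal, and finite or affine Toda chains, possibly with halves of certain long roots added. Theorem~\ref{th:dichotomy} goes further and determines \emph{all} rational integrals of any non-integrable system with connected spectrum.

From \cite{KT1,KT2} we take the idea of following an integral along the exponents $k\alpha+\beta$, where $\alpha$ is a vertex of the convex hull of the spectrum. We use it to produce symmetries of the leading terms of integrals. Each non-null vertex gives a reflection, and each failure of integrality gives a one-parameter group of rotations. These symmetries replace the positivity of the form.

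Section~\ref{sec:leading} collects what we need about leading terms. Section~\ref{sec:class} contains the classification, including a uniform Lax matrix for the chains that occur. Section~\ref{sec:examples} applies the results to real Hamiltonians and to Kac--Moody Toda chains, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Integrals and their leading terms}\label{sec:leading}

From now on, $V$ is a complex vector space and $v_\alpha\in\CC^\times$. The Poisson bracket is given by $\{(x,p),(x',q)\}=(x,x')$. We write $\e^\tau$ for $\exp(\tau,q)$, and $\partial_x$ for the derivative with respect to $p$ in the direction $x\in V$. A vector $x$ is \emph{null} if $(x,x)=0$. A set of vectors is \emph{connected} if it is not the union of two disjoint, non-empty, mutually orthogonal subsets.

Let $\Lambda\subset V$ be a finitely generated additive subgroup containing $\Delta$. The functions $\sum_{\tau\in\Lambda}F_\tau(p)\e^\tau$, with finitely many non-zero polynomials $F_\tau$, form a ring $R=\CC[p]\otimes\CC[\Lambda]$. It is a ring of Laurent polynomials over $\CC[p]$, hence a unique factorisation domain, and we denote its field of fractions by $K$. The time derivative is
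\begin{equation}\label{D}
 D=\{H,\cdot\}=D_0-\sum_{\alpha\in\Delta}v_\alpha\e^\alpha\partial_\alpha,\qquad D_0\bigl(f(p)\e^\tau\bigr)=(\tau,p)f(p)\e^\tau .
\end{equation}
A \emph{polynomial}, respectively \emph{rational}, integral is an element of $R$, respectively $K$, which is killed by $D$, for some choice of $\Lambda$. Any finite set of integrals fits into one $\Lambda$, so we keep $\Lambda$ fixed but arbitrary.

We grade $R$ by the degree in $p$. The \emph{leading term} $\overline P$ of a non-zero $P\in R$ is its component of highest degree, and we put $\overline{P/Q}=\overline P/\overline Q$. Let $\A$ be the set of leading terms of non-zero polynomial integrals, and let $E\subset K$ be the field of rational integrals.

\begin{Lemma}\label{lem:leading}
The elements of $\A$ are polynomials in $p$ alone, and $\trdeg E\le\trdeg\CC(\A)$.
\end{Lemma}

\begin{proof}
Suppose that $DP=kP$ with $k,P\in R$ and $P\ne0$. Then $k$ has degree at most one, and $D_0\overline P=k_1\overline P$, where $k_1$ is the component of $k$ of degree one. On $\CC(p)\otimes\CC[\Lambda]$ the operator $D_0$ is $\CC(p)$-linear and diagonal, with distinct eigenvalues $(\tau,p)$. The ideal generated by $\overline P$ is stable under $D_0$, so it contains some $\e^\tau$. Thus $\overline P$ is a unit of this ring, that is, $\overline P=f(p)\e^\gamma$, and $k_1=(\gamma,p)$. If $k=0$, then $\gamma=0$, which proves the first claim.

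Let $F=P/Q\in E$ be non-zero, with $P$ and $Q$ coprime. Then $DP=kP$ and $DQ=kQ$ for some $k\in R$. After multiplying $P$ and $Q$ by the same exponential, we may assume that $k$ is independent of $p$ and that $\overline P=f(p)$ and $\overline Q=g(p)$. The substitution $p\mapsto-p$ anticommutes with $D$. Hence $P(p,q)P(-p,q)$ and $Q(p,q)Q(-p,q)$ are polynomial integrals, with leading terms $\pm f^2$ and $\pm g^2$. It follows that all elements of the field $\overline E$ generated by the leading terms of rational integrals are algebraic over $\CC(\A)$.

Finally, choose a transcendence basis of $K$ over $\overline E$ among the coordinates of $p$ and the $\e^\tau$. Its elements are homogeneous. They are algebraically independent over $E$, since the part of highest degree of a non-trivial relation over $E$ would be a non-trivial relation over $\overline E$. Therefore $\trdeg E\le\trdeg\overline E\le\trdeg\CC(\A)$.
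\end{proof}

Let $F$ be a polynomial integral with leading term $f$ of degree $d$, and let $F^{(k)}_\tau$ be the coefficient of $\e^\tau$ in its component of degree $d-2k$. By \eqref{D},
\begin{equation*}
 (\tau,p)F^{(k)}_\tau=\sum_{\alpha\in\Delta}v_\alpha\,\partial_\alpha F^{(k-1)}_{\tau-\alpha},\qquad k\ge1 .
\end{equation*}
Define the \emph{length} $|\tau|$ as the least number of exponents with sum $\tau$, repetitions being allowed. Here $|0|=0$, and $|\tau|=\infty$ if there is no such sum. By induction on $k$, we have $F^{(k)}_\tau=0$ for $k<|\tau|$. For $\tau$ of finite length, the polynomials $f_\tau=F_\tau^{(|\tau|)}$ therefore satisfy
\begin{equation}\label{rec}
 f_0=f,\qquad (\tau,p)f_\tau=\sum_{\alpha\in\Delta\,:\,|\tau-\alpha|=|\tau|-1}v_\alpha\,\partial_\alpha f_{\tau-\alpha},\qquad f_\tau=0\quad\text{if}\quad 2|\tau|>d .
\end{equation}
In particular, taking $\tau=\beta\in\Delta$, we see that
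\begin{equation}\label{first}
 \partial_\beta f=0\quad\text{on the hyperplane}\quad(\beta,p)=0 .
\end{equation}

For non-zero $x,x'\in V$, write $x\sim x'$ if
\begin{equation}\label{equiv}
 \frac{\partial_xf}{(x,p)}=\frac{\partial_{x'}f}{(x',p)}\qquad\text{for all}\quad f\in\A .
\end{equation}
This is an equivalence relation. Each equivalence class, together with $0$, is a subspace of $V$, and we refer to these subspaces simply as \emph{classes}. Condition \eqref{equiv} says that $\A$ is annihilated by the infinitesimal rotation
\begin{equation*}
 x\wedge x'\colon\ p\longmapsto(x',p)x-(x,p)x' .
\end{equation*}

\begin{Lemma}\label{lem:class}
A class of dimension at least two is orthogonal to every exponent that it does not contain.
\end{Lemma}

\begin{proof}
Let $U$ be such a class, and suppose that $\beta\in\Delta\setminus U$ is not orthogonal to $U$. Choose $x,x'\in U$ such that $X=x\wedge x'$ does not kill $\beta$. The vectors $\beta_t=\exp(tX)\beta$, $t\in\CC$, form an infinite subset of $\beta+U$. Since $\beta\notin U$, they define infinitely many hyperplanes $(\beta_t,p)=0$.

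Let $f\in\A$. There is a rational function $r$ with $\partial_uf=r\cdot(u,p)$ for all $u\in U$, and $r$ is a polynomial because $\dim U\ge2$. Since $f$ is invariant under the isometries $\exp(tX)$, property \eqref{first} holds for each $\beta_t$. Hence the polynomial
\begin{equation*}
 \partial_\beta f-r\cdot(\beta,p)=\partial_{\beta_t}f-r\cdot(\beta_t,p)
\end{equation*}
vanishes on infinitely many hyperplanes, and so is zero. As $f$ was arbitrary, $\beta\in U$, a contradiction.
\end{proof}

\section{Classification of integrable spectra}\label{sec:class}

We first name the spectra which will turn out to be integrable. For a non-null vector $\alpha$, put
\begin{equation*}
 a(\alpha,x)=\frac{2(\alpha,x)}{(\alpha,\alpha)},\qquad s_\alpha x=x-a(\alpha,x)\alpha .
\end{equation*}

\begin{Definition}\label{def:toda}
Let $\Pi$ be a finite set of non-null vectors spanning a nondegenerate subspace of dimension at least two, such that $\bigl(a(\alpha,\alpha')\bigr)_{\alpha,\alpha'\in\Pi}$ is an indecomposable generalised Cartan matrix of finite or affine type. An element $\alpha\in\Pi$ is \emph{even} if $a(\alpha',\alpha)$ is even for all $\alpha'\in\Pi$. A \emph{Toda spectrum} is the union of such a set $\Pi$ with the vectors $\alpha/2$, where $\alpha$ runs over a possibly empty set of even elements.

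The spectrum $\Delta$ is \emph{admissible} if there are an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_r$ and a partition $\Delta=\Delta_0\sqcup\Delta_1\sqcup\dots\sqcup\Delta_r$ with $\Delta_i\subset V_i$, such that
\begin{enumerate}\itemsep=0pt
 \item $\Delta_0$ is empty or spans a totally isotropic subspace;
 \item for $i\ge1$, the set $\Delta_i$ spans $V_i$, and either $\dim V_i=1$ or $\Delta_i$ is a Toda spectrum.
\end{enumerate}
\end{Definition}

In the notation of \cite[Chapter~4]{Kac}, the even elements are the longest simple roots of the diagrams $C_l$, $C_l^{(1)}$, $A_{2l}^{(2)}$ with $l\ge2$, $A_{2l-1}^{(2)}$ with $l\ge3$, and $D_3^{(2)}$.

In Section~\ref{sec:trunc} we derive conditions on one, two or three exponents, and in Section~\ref{sec:geom} we show that they force the spectrum to be admissible. Section~\ref{sec:lax} proves the converse. The main theorems are assembled in Section~\ref{sec:main}.

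\subsection{Truncated integrals}\label{sec:trunc}

Call a sum of exponents \emph{rigid} if, up to order, it is the only shortest way of writing its value as a sum of exponents. Any part of a rigid sum is rigid. For distinct exponents $\alpha$, $\beta$, $\gamma$, we say that $\alpha$, the pair $(\alpha;\beta)$ or the triple $(\alpha;\beta,\gamma)$ is \emph{isolated} if, respectively, the sum $k\alpha$, $k\alpha+\beta$ or $k\alpha+\beta+\gamma$ is rigid for every $k\ge0$.

Given an isolated triple and a polynomial integral with leading term $f$, form the finite sum
\begin{equation*}
 \widehat F=\sum_{k\ge0}\ \sum_{l,m\in\{0,1\}}f_{k\alpha+l\beta+m\gamma}\,\frac{w^k\varepsilon^l\eta^m}{v_\alpha^kv_\beta^lv_\gamma^m}\ \in\ \CC[p,w,\varepsilon,\eta]/\bigl(\varepsilon^2,\eta^2\bigr).
\end{equation*}
By rigidity, only $\alpha$, $\beta$ and $\gamma$ contribute to \eqref{rec} for these coefficients. That recursion then says that $\widehat F$ is killed by the derivation
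\begin{equation*}
 p\mapsto-w\alpha-\varepsilon\beta-\eta\gamma,\qquad w\mapsto(\alpha,p)w,\qquad \varepsilon\mapsto(\beta,p)\varepsilon,\qquad\eta\mapsto(\gamma,p)\eta .
\end{equation*}
Let $\delta$ be the derivation of $\CC[p,w,\eta]/(\eta^2)$ obtained by putting $\varepsilon=0$. Writing $\widehat F=F_0+\varepsilon G$, we get
\begin{equation}\label{trunc}
 \delta F_0=0,\qquad F_0\big|_{w=\eta=0}=f,\qquad \bigl(\delta+(\beta,p)\bigr)G=\partial_\beta F_0 .
\end{equation}
For an isolated pair, the same equations hold with $\eta=0$. For a single isolated exponent, the first two hold with $\eta=0$.

\begin{Proposition}\label{prop:tests}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$(a)$] If $\alpha$ is isolated and non-null, then every $f\in\A$ is invariant under $s_\alpha$.
\item[$(b)$] If $(\alpha;\beta)$ is isolated and $\alpha\not\sim\beta$, then $2(\alpha,\beta)=-j(\alpha,\alpha)$ for some $j\in\ZZ_{\ge0}$.
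\item[$(c)$] If $(\alpha;\beta,c\alpha)$ is isolated, where $0<c<1$, $\alpha$ is non-null, $\alpha\not\sim\beta$ and $a(\alpha,\beta)=-1$, then $c=1/2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $y=(\alpha,p)$. We begin with $(b)$ for null $\alpha$. The vector $P=p+w\alpha/y$ satisfies $\delta P=0$ and $(\alpha,P)=y$. In the variables $(P,w)$ we have $\delta=yw\,\partial/\partial w$, so $F_0=f(P)$. With $b=(\alpha,\beta)$, the last equation of \eqref{trunc} becomes
\begin{equation*}
 \Bigl(yw\frac{\partial}{\partial w}+(\beta,P)-\frac{bw}{y}\Bigr)G=(\partial_\beta f)(P)-\frac{bw}{y^2}(\partial_\alpha f)(P),\qquad G\in\CC(P)[w].
\end{equation*}
If $b\ne0$, the operator on the left raises the degree in $w$ by one, so $G$ does not depend on $w$. Comparing coefficients gives $yG=\partial_\alpha f$ and $(\beta,P)G=\partial_\beta f$. This holds for all $f\in\A$, so $\alpha\sim\beta$. Hence $b=0$, as required.

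Now let $\nu=(\alpha,\alpha)\ne0$. We treat the three statements together, with $\gamma=c\alpha$ in $(c)$ and $\eta=0$ in $(a)$ and $(b)$. Write $p=y\alpha/\nu+\pi$ with $\pi\in\alpha^\perp$. Then
\begin{equation*}
 \delta y=-\nu(w+c\eta),\qquad\delta w=yw,\qquad\delta\eta=cy\eta,\qquad\delta\pi=0,
\end{equation*}
and $h=y^2+2\nu(w+\eta)$ is killed by $\delta$. Modulo $\eta$, our ring is $\CC[y,h,\pi]$, and in these variables $\delta=\frac12(y^2-h)\,\partial/\partial y$. So $F_0=\Phi(h,\pi)+\eta Z$ for polynomials $\Phi$ and $Z\in\CC[y,w,\pi]$, with $(\delta+cy)Z=0$ modulo $\eta$. If $Z_kw^k$ were the lowest non-zero term of $Z$ in $w$, this would give $(k+c)yZ_k=0$. Thus $Z=0$, and
\begin{equation*}
 F_0=\Phi(h,\pi),\qquad f=\Phi\bigl(y^2,\pi\bigr).
\end{equation*}
This proves $(a)$.

Put $j=-a(\alpha,\beta)\in\CC$, so that $\beta=-j\alpha/2+\beta'$ with $\beta'\in\alpha^\perp$. Since $\alpha\not\sim\beta$, we have $\beta'\ne0$, and $\mu=(\beta',\pi)$ is a non-zero linear form on $\alpha^\perp$. Set $\delta_j=\delta-jy/2$. Using $\partial_\beta F_0=-j\nu y\Phi_h+\partial_{\beta'}\Phi$, we rewrite the last equation of \eqref{trunc} as
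\begin{equation}\label{Psi}
 (\delta_j+\mu)(G-2\nu\Phi_h)=\Psi(h,\pi),\qquad\Psi=\partial_{\beta'}\Phi-2\nu\mu\Phi_h .
\end{equation}
We also have $(\alpha,p)\partial_\beta f-(\beta,p)\partial_\alpha f=y\Psi(y^2,\pi)$, so $f$ can be chosen with $\Psi\ne0$.

Restrict $\pi$ to an affine line on which $\mu$ is a coordinate and $\Psi$ is not identically zero. Then \eqref{Psi} is an identity in $B[\mu]$, where $B=\CC[y,w,\eta]/(\eta^2)$, and $\Psi=\Psi(h,\mu)$. The linear map $\sum b_k\mu^k\mapsto\sum(-\delta_j)^kb_k$ from $B[\mu]$ to $B$ kills the image of $\delta_j+\mu$. Since $\delta_j$ commutes with multiplication by $h$, we obtain $\Psi(h,-\delta_j)1=0$. Applying $\Psi(h,\delta_j)$ gives
\begin{equation}\label{Q}
 Q\bigl(h,\delta_j^2\bigr)1=0\quad\text{in }B,\qquad\text{for some non-zero}\quad Q\in\CC[h,T].
\end{equation}
A direct calculation shows that, with $s=k-j/2$,
\begin{equation}\label{square}
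 \delta_j^2w^k=\bigl(s^2h-\nu s(2s+1)w-\nu s(2s+c)\eta\bigr)w^k .
\end{equation}
Work modulo $\eta$, where $h$ and $w$ are algebraically independent. If $j\notin\ZZ_{\ge0}$, then $s(2s+1)\ne0$ for all $k\ge0$. In that case $\delta_j^{2m}1\in\CC[h,w]$ has degree exactly $m$ in $w$ for every $m$, which contradicts \eqref{Q}. So \eqref{Q} modulo $\eta$ implies $j\in\ZZ_{\ge0}$. This proves $(b)$.

For $j=1$, formula \eqref{square} gives $(\delta_1^2-h/4)1=\frac12\nu(c-1)\eta$. Reducing \eqref{Q} modulo $\eta$, we find $Q=Q_1\cdot(T-h/4)$ with $Q_1\ne0$, and then \eqref{Q} reads $Q_1(h,\delta_1^2)\eta=0$. Since $\delta_1(\eta b)=\eta\,\delta_{1-2c}b$ for $b\in B$, this means that $Q_1(h,\delta_{1-2c}^2)1=0$ modulo $\eta$. By the previous paragraph, $1-2c\in\ZZ_{\ge0}$, so $c=1/2$.
\end{proof}

\subsection{Geometry of the spectrum}\label{sec:geom}

Throughout this subsection we assume that
\begin{equation}\label{S}
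 \text{the class of every exponent is one-dimensional.}
\end{equation}
An exponent $\alpha$ is a \emph{vertex} if there is a real linear functional $\ell\colon V\to\RR$ with $\ell(\alpha)>0$ and $\ell(\alpha)>\ell(\beta)$ for all other exponents $\beta$. These are the non-zero vertices of the real convex hull of $\Delta\cup\{0\}$, so every exponent is a combination of vertices with non-negative coefficients.

Evaluating $\ell$ shows that a vertex $\alpha$ is isolated. If, in addition, $\ell$ has a unique maximiser $\beta$ on $\Delta\setminus\CC\alpha$, then $(\alpha;\beta)$ is isolated. Indeed, a sum of $m\le k+1$ exponents equal to $k\alpha+\beta$ has a term outside $\CC\alpha$. The value of $\ell$ on this sum is thus at most $(m-1)\ell(\alpha)+\ell(\beta)$, and it reaches $k\ell(\alpha)+\ell(\beta)$ only for the given sum.

\begin{Lemma}\label{lem:obtuse}
Let $\alpha$ be a vertex and $\beta\in\Delta\setminus\CC\alpha$. If $\alpha$ is null, then $(\alpha,\beta)=0$. Otherwise $a(\alpha,\beta)$ is real and non-positive.
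\end{Lemma}

\begin{proof}
Put $\Delta'=\Delta\setminus\CC\alpha$. Call a real linear functional \emph{adapted} if its maximum on $\Delta\cap\CC\alpha$ is positive and exceeds its maximum on $\Delta'$. This is an open condition, satisfied by any functional exhibiting $\alpha$ as a vertex. Given an adapted $\ell$, define $\lambda=\operatorname{Re}\bigl(\zeta(\alpha,\cdot)\bigr)$, for any $\zeta\in\CC$, if $\alpha$ is null. If $\alpha$ is non-null, define $\lambda=\ell\circ\mathrm{pr}$, where $\mathrm{pr}$ is the orthogonal projection onto $\CC\alpha$. We claim that $\lambda\le0$ on $\Delta'$.

By continuity we may assume that $\ell$ is injective on $\Delta$. Let $\alpha_1$ be its maximiser, and put $\ell_t=\ell+t\lambda$ for $t\ge0$. On $\CC\alpha$ the functional $\ell_t$ equals $\ell$ or $(1+t)\ell$. So $\alpha_1$ remains the unique maximiser on $\Delta\cap\CC\alpha$, and $\ell_t(\alpha_1)\ge\ell(\alpha_1)$. The function $m(t)=\max_{\Delta'}\ell_t$ is continuous and piecewise linear. For all but finitely many $t$ the maximum is attained at a single $\beta_1\in\Delta'$, and $m'(t)=\lambda(\beta_1)$. If such an $\ell_t$ is adapted, then $(\alpha_1;\beta_1)$ is isolated, and Proposition~\ref{prop:tests}$(b)$ gives $\lambda(\beta_1)\le0$. Hence
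\begin{equation*}
 m(t)\le m(0)<\ell(\alpha_1)\le\ell_t(\alpha_1)
\end{equation*}
for as long as $\ell_t$ is adapted. It follows that $\ell_t$ is adapted for all $t\ge0$ and that $m$ is bounded above. This proves the claim.

For null $\alpha$, the lemma follows because $\zeta$ is arbitrary. For non-null $\alpha$, consider the open half-plane of real linear functionals $\varphi$ on $\CC\alpha$ with $\varphi(\alpha)>0$, and its relatively closed subset defined by $\varphi\circ\mathrm{pr}\le0$ on $\Delta'$. By the claim, this subset is non-empty. It is also open. Indeed, if $\varphi$ belongs to it, then $\varphi\circ\mathrm{pr}$ is adapted, hence so is $\varphi'\circ\mathrm{pr}$ for $\varphi'$ close to $\varphi$, and the claim applies to $\varphi'\circ\mathrm{pr}$. The subset is therefore the whole half-plane, which means that $\mathrm{pr}(\beta)\in\RR_{\le0}\,\alpha$.
\end{proof}

Let $\Pi$ be the set of non-null vertices, and let $W$ be the group generated by the reflections $s_\alpha$, $\alpha\in\Pi$. The next lemma is the step that excludes indefinite Cartan matrices and degenerate spans.

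\begin{Lemma}\label{lem:finite}
The orbit $W\alpha$ is finite for every $\alpha\in\Pi$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:tests}$(a)$, every $f\in\A$ is $W$-invariant. Let $Z$ be the Zariski closure of $W\alpha$. Each $x\in Z$ satisfies $(x,x)=(\alpha,\alpha)$ and $f\circ s_x=f$, because these closed conditions hold on $W\alpha$. Suppose that the orbit is infinite. The smooth points of $Z$ at which $Z$ has positive dimension then form a non-empty, open, $W$-invariant subset. This subset meets $W\alpha$, so it contains $\alpha$. Take a holomorphic curve $x(t)$ in $Z$ with $x(0)=\alpha$ and $\xi=\dot x(0)\ne0$. We have $(\alpha,\xi)=0$, so $\xi\notin\CC\alpha$, and
\begin{equation*}
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}s_{x(t)}s_\alpha=\frac{2}{(\alpha,\alpha)}\,\xi\wedge\alpha .
\end{equation*}
Hence $\xi\sim\alpha$, contradicting \eqref{S}.
\end{proof}

\begin{Proposition}\label{prop:necessary}
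Under assumption \eqref{S}, the spectrum is admissible.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:finite}, $W$ acts on the span of $\Pi$ through a finite group. It therefore preserves a positive definite Hermitian form $\langle\cdot|\cdot\rangle$ on this span, which we take to be linear in the second argument. Each $s_\alpha$ is then the unitary reflection in $\alpha$, so
\begin{equation}\label{herm}
 a(\alpha,x)=\frac{2\langle\alpha|x\rangle}{\langle\alpha|\alpha\rangle},\qquad\alpha\in\Pi,\quad x\in\operatorname{span}\Pi .
\end{equation}
Let $\Pi_1,\dots,\Pi_r$ be the connected components of $\Pi$, with spans $V_1,\dots,V_r$. These subspaces are mutually orthogonal, and they are nondegenerate by \eqref{herm}. Let $V_0$ be the orthogonal complement of their sum. By Lemma~\ref{lem:obtuse}, the null vertices are orthogonal to all exponents, so they span a totally isotropic subspace $N\subset V_0$.

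Any exponent can be written as $\beta=\beta_0+\beta_1+\dots+\beta_r$, where $\beta_0\in N$ and $\beta_i$ is a non-negative combination of $\Pi_i$. If $\beta$ is not proportional to an element of $\Pi$, then Lemma~\ref{lem:obtuse} and \eqref{herm} give $\langle\alpha|\beta_i\rangle\le0$ for all $\alpha\in\Pi_i$. Hence $\langle\beta_i|\beta_i\rangle\le0$ for $i\ge1$, and $\beta\in N$. We thus obtain a partition of $\Delta$ in which $\Delta_0\subset N$, while $\Delta_i$ consists of multiples of elements of $\Pi_i$. It remains to show that $\Delta_i$ is a Toda spectrum when $\dim V_i\ge2$.

In this case every $\alpha\in\Pi_i$ has a \emph{neighbour}, by which we mean an $\alpha'\in\Pi_i$ neither proportional nor orthogonal to $\alpha$. If $c\alpha\in\Delta$, then Lemma~\ref{lem:obtuse}, applied at $\alpha'$, shows that $c$ is real and positive. As $\alpha$ is a vertex, $0<c\le1$. In particular, distinct elements of $\Pi_i$ are not proportional. The Gram matrix of $\Pi_i$ for $\langle\cdot|\cdot\rangle$ is then real, positive semidefinite and indecomposable, with non-positive entries off the diagonal. By the Perron--Frobenius theorem, either $\Pi_i$ is linearly independent, or its linear relations are the multiples of one relation with strictly positive coefficients. In the second case $\Pi_i$ has at least three elements.

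Let $\alpha\in\Pi_i$ and $\beta\in\Delta_i\setminus\CC\alpha$. If $\alpha$ has proper multiples in $\Delta$, let $c\alpha$ be the longest of them. We claim that $(\alpha;\beta)$ and, when defined, $(\alpha;\beta,c\alpha)$ are isolated. The sums in question have value $x\alpha+\beta$, with $x=k$ or $x=k+c$, and have $\lceil x\rceil+1$ terms. Consider a shortest sum of exponents with the same value. Projecting onto $V_i$ shows that all its terms lie in $\Delta_i$. Collect them along the elements of $\Pi_i$. The resulting coefficients differ from those of the given sum by $t$ times the positive relation, where $t=0$ if there is no relation. Looking at an element of $\Pi_i$ proportional to neither $\alpha$ nor $\beta$ shows that $t\ge0$. If $t>0$, there are at least $\lceil x\rceil$ terms along $\alpha$ and at least two others, which is too many. So $t=0$, there are exactly $\lceil x\rceil$ terms along $\alpha$, and the remaining term is $\beta$. Each term along $\alpha$ either equals $\alpha$ or falls short of it by at least $(1-c)\alpha$, while the total shortfall is $0$ or $(1-c)\alpha$. This proves the claim.

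Proposition~\ref{prop:tests}$(b)$ now gives
\begin{equation}\label{integer}
 a(\alpha,\beta)\in\ZZ_{\le0},\qquad\alpha\in\Pi_i,\quad\beta\in\Delta_i\setminus\CC\alpha .
\end{equation}
So $\Pi_i$ has an indecomposable generalised Cartan matrix with a positive semidefinite symmetrisation, and such a matrix is of finite or affine type \cite[Chapter~4]{Kac}. For neighbours $\alpha$ and $\alpha'$, the Cauchy--Schwarz inequality gives $a(\alpha,\alpha')a(\alpha',\alpha)\le3$.

Suppose that $\alpha$ has proper multiples in $\Delta$, the longest being $c\alpha$, and let $\alpha'$ be any neighbour of $\alpha$. By \eqref{integer}, $c\,a(\alpha',\alpha)$ is an integer. Hence $a(\alpha',\alpha)\in\{-2,-3\}$ and $a(\alpha,\alpha')=-1$. Proposition~\ref{prop:tests}$(c)$, applied to $(\alpha;\alpha',c\alpha)$, gives $c=1/2$. Therefore $a(\alpha',\alpha)=-2$, so $\alpha$ is even, and by \eqref{integer} its only proper multiple in $\Delta$ is $\alpha/2$.
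\end{proof}

Condition \eqref{KT} alone would allow one third and two thirds of a long root joined to its neighbour by a triple bond. Proposition~\ref{prop:tests}$(c)$ excludes these, whatever the values of the coupling constants.

\subsection{Lax matrix}\label{sec:lax}

The chains with a Toda spectrum are those of \cite{Bo,DP,Ko,RS,Sk}. We give one proof of integrability which covers all of them, with arbitrary coupling constants. It uses the Adler--Kostant--Symes argument in a twisted loop algebra \cite{Ko,RS}, the half roots being produced by a character of one of the two subalgebras. In finite type, this is the classical counterpart of the way Morse potentials arise from Whittaker functions with a one-dimensional $K$-type, see \cite{OS}.

We need two published facts. Let $(a_{ij})_{i,j=0}^l$ be a generalised Cartan matrix of affine type.
\begin{enumerate}\itemsep=0pt
\item By \cite[Chapter~8]{Kac}, the derived Kac--Moody algebra modulo its centre, with the principal gradation, is isomorphic to
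\begin{equation*}
 \bigl\{X\in\g\bigl[z,z^{-1}\bigr]\mid\sigma X(z)=X(\omega z)\bigr\},
\end{equation*}
graded by powers of $z$. Here $\g$ is a simple Lie algebra, $\sigma$ is an automorphism of finite order and $\omega$ is a primitive root of unity of that order. The component $\h$ of degree $0$ has dimension $l$ and lies in a Cartan subalgebra of $\g$. The components of degree $1$ and $-1$ are spanned by the Chevalley generators $e_i$ and $f_i$. An invariant form on $\g$ is nondegenerate on $\h$, and the weights $\alpha_i\in\h$ of the $e_i$ span $\h$ and satisfy $a(\alpha_i,\alpha_j)=a_{ij}$.
\item Let $\kk$ be the fixed subalgebra of the Chevalley involution $\theta\colon e_i\mapsto-f_i$, $f_i\mapsto-e_i$. By \cite{Be,St}, $\kk$ is generated by the elements $B_i=e_i-f_i$, with defining relations $Q_{ij}(\ad B_i)B_j=0$ for $i\ne j$. Here $Q_{ij}$ is a polynomial of degree $1-a_{ij}$ which has the same parity as its degree.
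\end{enumerate}
If $a_{ij}$ is even, then $Q_{ij}$ has no constant term. So $\kk$ has characters, that is, linear forms vanishing on $[\kk,\kk]$, which take arbitrary values on the $B_j$ with $\alpha_j$ even and vanish on the other generators.

\begin{Proposition}\label{prop:sufficient}
If $\Delta$ is admissible, then $H$ has $n$ functionally independent polynomial integrals in involution.
\end{Proposition}

\begin{proof}
The Hamiltonian is a sum of Hamiltonians on the spaces $V_i$, so we may treat each summand separately. There is nothing to prove when $\dim V_i=1$.

On $V_0$, put
\begin{equation*}
 S=\sum_{\alpha\in\Delta_0}\frac{v_\alpha\e^\alpha}{(\alpha,p)},\qquad P=p+\nabla_qS=p+\sum_{\alpha\in\Delta_0}\frac{v_\alpha\e^\alpha}{(\alpha,p)}\,\alpha .
\end{equation*}
The functions $(\alpha,q)$ and $(\alpha,p)$, $\alpha\in\Delta_0$, all Poisson commute. Together with the symmetry of the second derivatives of $S$ in $q$, this shows that the components of $P$ commute. They are independent, since they are asymptotic to those of $p$ for large generic $p$. Moreover $(\alpha,P)=(\alpha,p)$ for $\alpha\in\Delta_0$, and the Hamiltonian equals $\frac12(P,P)$. The components of $P\prod_{\alpha\in\Delta_0}(\alpha,P)$ are then the required polynomial integrals.

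Now consider a Toda spectrum. If it is of finite type, we adjoin the negative of the highest root with coupling constant zero. Even elements remain even, since the only case to check is $C_l\subset C_l^{(1)}$. So we may assume that $\Pi=\{\alpha_0,\dots,\alpha_l\}$ is of affine type. The Cartan matrix determines the Gram matrix up to a factor, and the span of $\Pi$ is nondegenerate. After rescaling the invariant form of $\g$, we can therefore identify this span isometrically with $\h$.

Let $\Lg=\{X\in\g((z))\mid\sigma X(z)=X(\omega z)\}$, and let $\langle X,Y\rangle$ be the constant term of $(X(z),Y(z))$. As a vector space, $\Lg$ is the direct sum of the subalgebras $\kk$ and $\bb=\Lg\cap\g[[z]]$, because $\kk$ is spanned by the elements $X+\theta X$ with $X$ of negative degree. For the same reason, every linear form on $\kk$ equals $\langle\chi,\cdot\rangle$ for a unique $\chi\in\Lg\cap z\g[[z]]$. Put $\kappa_i=\langle e_i,f_i\rangle\neq0$ and $a_i=c_i\e^{\alpha_i/2}$, where $\kappa_ic_i^2=v_{\alpha_i}$. Let $\chi$ represent the character whose value on $B_i$ is $-v_{\alpha_i/2}/c_i$ if $\alpha_i/2\in\Delta$, and $0$ otherwise. The Lax matrix is
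\begin{equation}\label{Lax}
 L=L_0+\chi,\qquad L_0=p+\sum_{i=0}^la_i(e_i+f_i).
\end{equation}
We have $\langle L_0,\kk\rangle=0$ and $\langle\chi,\bb\rangle=0$, and
\begin{equation*}
 \frac12\langle L,L\rangle=\frac12(p,p)+\sum_{i=0}^l\kappa_ia_i^2-\sum_{i=0}^la_i\langle\chi,B_i\rangle
\end{equation*}
is the Hamiltonian. From $\{(x,p),a_i\}=\frac12(\alpha_i,x)a_i$ we obtain
\begin{equation}\label{bracket}
 \bigl\{\langle L_0,X\rangle,\langle L_0,Y\rangle\bigr\}=\frac12\bigl\langle L_0,[X,Y]\bigr\rangle,\qquad X,Y\in\bb .
\end{equation}

For a homogeneous polynomial $\phi$ on $\g$, invariant under the adjoint group and under $\sigma$, let $I_\phi$ be the constant term of $\phi(L(z))$. It is a polynomial in $p$ and the $a_i$. The element $M=\nabla\phi(L)$ lies in $\Lg$ and commutes with $L$. Writing $M=M_\kk+M_\bb$, we have $\mathrm dI_\phi=\langle\mathrm dL_0,M_\bb\rangle$. If $\psi$ is another such polynomial and $M'=\nabla\psi(L)$, then \eqref{bracket} gives
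\begin{equation*}
 2\{I_\phi,I_\psi\}=\bigl\langle L,[M_\bb,M'_\bb]\bigr\rangle=\bigl\langle L,[M_\kk,M'_\kk]\bigr\rangle=\bigl\langle\chi,[M_\kk,M'_\kk]\bigr\rangle=0 .
\end{equation*}
The second equality uses $[L,M]=[L,M']=0$, and the last uses that $\chi$ represents a character.

The component of $I_\phi$ of degree $\deg\phi$ in $p$ is $\phi(p)$. The common zeros of the non-constant $\phi$ are the nilpotent elements of $\g$, and the only one in $\h$ is $0$. Hence $l$ of the restrictions $\phi|_\h$ are algebraically independent, and the corresponding $I_\phi$ are functionally independent.
\end{proof}

\subsection{Integrability criterion and dichotomy}\label{sec:main}

We can now state the classification.

\begin{Theorem}\label{th:main}
Let $V$ be a complex vector space of dimension $n$ with a nondegenerate symmetric bilinear form, let $\Delta\subset V\setminus\{0\}$ be finite, and let $v_\alpha\in\CC^\times$. For the Hamiltonian \eqref{H}, the following are equivalent:
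\begin{enumerate}\itemsep=0pt
\item[$(i)$] there are $n$ algebraically independent rational integrals;
\item[$(ii)$] there are $n$ functionally independent polynomial integrals in involution;
\item[$(iii)$] the spectrum is admissible in the sense of Definition~{\rm\ref{def:toda}}.
\end{enumerate}
\end{Theorem}

\begin{proof}
Proposition~\ref{prop:sufficient} shows that $(iii)$ implies $(ii)$, which clearly implies $(i)$. Assume $(i)$. By Lemma~\ref{lem:leading}, $\A$ contains $n$ algebraically independent polynomials in $p$, so no non-zero vector field annihilates $\A$. In particular, $x\sim x'$ forces $x\wedge x'=0$. All classes are thus one-dimensional, and Proposition~\ref{prop:necessary} gives $(iii)$.
\end{proof}

Birkhoff integrability lies between $(ii)$ and $(i)$, so it is equivalent to these conditions as well. Let $U$ be the span of $\Delta$. The functions $(x,p)$ with $x\in U^\perp$ are always integrals, and we call them the \emph{linear momenta}. For a connected spectrum, there is nothing between these obvious integrals and complete integrability.

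\begin{Theorem}\label{th:dichotomy}
Suppose that $\Delta$ is connected, that $\dim U\ge2$, and that $\Delta$ is not a Toda spectrum. Then every rational integral is a rational function of $H$ and the linear momenta.
\end{Theorem}

\begin{proof}
A connected admissible spectrum with $\dim U\ge2$ is a Toda spectrum. So, by Proposition~\ref{prop:necessary}, some exponent lies in a class of dimension at least two. By Lemma~\ref{lem:class} and connectedness, this class contains $\Delta$, and hence $U$. The set $\A$ is therefore annihilated by the vector fields $x\wedge x'$ with $x,x'\in U$. At a generic point $p$ they span $U\cap p^\perp$. Lemma~\ref{lem:leading} now gives
\begin{equation}\label{bound}
 \trdeg E\le n-\dim U+1 .
\end{equation}
The field $E_0$ generated by $H$ and the linear momenta has exactly this transcendence degree, so $E$ is algebraic over $E_0$.

It remains to see that $E_0$ is algebraically closed in $K$. It is algebraically closed in its purely transcendental extension $E_1=E_0(\e^\tau,\tau\in\Lambda)$, which is also generated by the exponentials, the linear momenta and $(p,p)$. The field $K$ is the function field over $E_1$ of the generic quadric $\{u\in U\mid(p_0+u,p_0+u)=c\}$. This quadric is geometrically irreducible and reduced. Indeed, if $U$ is degenerate, its equation has degree one in a coordinate along the radical of $U$, with a non-zero coefficient independent of $u$. If $U$ is nondegenerate, it is a translate of $(u,u)=c'$, with $c'\ne0$ and $\dim U\ge2$. Hence $E_1$ is algebraically closed in $K$, and $E=E_0$.
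\end{proof}

\section{Systems in indefinite signature}\label{sec:examples}

We now spell out what these theorems say about real Hamiltonians, and then turn to the chains attached to Kac--Moody algebras.

\subsection{Real forms}

Let $V$ be the complexification of a real space $V_\RR$ with a form of any signature.

\medskip\noindent
{\bf Real exponents.} Suppose that $\Delta\subset V_\RR$ is admissible. The subspaces $V_i$ are then defined over $\RR$. The Gram matrix of a real Toda spectrum is a real multiple of a positive semidefinite matrix, so the form is definite on the real part of each $V_i$ with $i\ge1$. Thus a pseudo-Euclidean system is integrable exactly when it separates as
\begin{equation*}
 H=H_+-H_-+H_0 ,
\end{equation*}
where $H_\pm$ are integrable systems with positive definite kinetic energy, and the exponents of $H_0$ are null and mutually orthogonal.

\medskip\noindent
{\bf Trigonometric potentials.} A real trigonometric polynomial has $\Delta=-\Delta\subset\mathrm iV_\RR$. A Toda spectrum contains no pair of opposite vectors, so no Toda spectrum can occur. Such a system is therefore integrable exactly when its exponents lie on mutually orthogonal lines, any number of which may be null. For rational integrals, this extends the criterion of \cite{KT1} to flat tori of any signature.

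\medskip\noindent
{\bf Mixed exponents.} Indecomposable Toda chains do have indefinite real forms, in which complex conjugation acts by a symmetry of the diagram. For instance, the exponents of
\begin{equation*}
 H=\frac12\bigl(p_1^2-p_2^2\bigr)+\e^{q_1}\cos\bigl(\sqrt3\,q_2\bigr)+\e^{-2q_1}
\end{equation*}
have squared length $4$ and pairwise products $-2$. They form a Toda spectrum of type $A_2^{(1)}$.

\subsection{Kac--Moody Toda chains}

Let $A$ be an indecomposable symmetrisable generalised Cartan matrix of size $m$. Let $V$ be the Cartan subalgebra of the Kac--Moody algebra of $A$, with its standard nondegenerate form \cite[Chapter~2]{Kac}, and let $\Delta=\{\alpha_1,\dots,\alpha_m\}$ be the simple roots. They are linearly independent, and the number of independent linear momenta is the corank of $A$. In the Flaschka variables $a_i=\e^{\alpha_i/2}$, the equations of motion are
\begin{equation}\label{Flaschka}
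 \dot a_i=\frac12(\alpha_i,p)\,a_i,\qquad\dot p=-\sum_{i=1}^mv_{\alpha_i}a_i^2\,\alpha_i .
\end{equation}

\begin{Corollary}\label{cor:KM}
Suppose that $A$ is not of finite type. Then every rational integral is a rational function of $H$ and the linear momenta. Moreover, every integral of \eqref{Flaschka} which is meromorphic in $(p,a)$ near the origin is functionally dependent on $H$ and the linear momenta.
\end{Corollary}

\begin{proof}
The spectrum is connected and $m\ge2$. It is not a Toda spectrum: either $A$ is of indefinite type, or $A$ is affine and the simple roots span a degenerate subspace. The first statement is therefore Theorem~\ref{th:dichotomy}.

For the second we use Ziglin's lemma \cite{Zi}: given $k$ functionally independent meromorphic germs at the origin, there are $k$ polynomials in these germs whose lowest homogeneous terms are algebraically independent. The system \eqref{Flaschka} is homogeneous, so the lowest homogeneous term of an integral is a rational integral. Since the $\alpha_i$ are linearly independent, $\CC(p,a)$ is a subfield of $K$ for a suitable $\Lambda$. By \eqref{bound}, there are at most $n-m+1$ functionally independent meromorphic integrals, and $H$ and the linear momenta already provide this many.
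\end{proof}

For $E_{10}$, and for every other nondegenerate $A$ of indefinite type, the energy is thus the only integral in these classes. For affine $A$ there is no conflict with Proposition~\ref{prop:sufficient}. On the full Cartan subalgebra, the coordinate given by the null root moves linearly in time, and one obtains a periodic chain with a time-dependent coupling. The usual periodic chain arises by reduction at the zero level of the linear momentum.

\section{Conclusion}\label{sec:conclusion}

We have determined all Hamiltonians of the form \eqref{H} with a complete set of rational integrals, with no restriction on the signature, the exponents or the coupling constants. In the definite case, finite and affine diagrams appear because the form is positive. In general they appear because an infinite orbit of reflections gives the leading terms of integrals a continuous symmetry. Such a symmetry then spreads through a connected spectrum, which is why a single additional integral already implies complete integrability.

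Two questions lie outside these results. The first concerns integrals defined only on one energy level, such as the constraint surface $H=0$ of cosmological models. Our theorems apply to integrals on the whole phase space and do not exclude these. The second concerns transcendental integrals. The argument of Corollary~\ref{cor:KM} covers meromorphic integrals in Flaschka variables when the exponents are linearly independent, but we do not know whether Theorem~\ref{th:dichotomy} holds for functions which are only assumed to be meromorphic in $p$ and $q$.

\end{document}
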